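\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,array,enumitem,float}
\usepackage[hidelinks]{hyperref}

\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\newlist{steps}{enumerate}{1}
\setlist[steps]{label=\arabic*:,leftmargin=2em,topsep=3pt,itemsep=1pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcolumntype{L}[1]{>{\raggedright\arraybackslash}p{#1}}

\title{Which Job Is Shorter?\\
A Short Proof of the Optimal Ratios for Obligatory Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

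\begin{document}
\maketitle

\begin{abstract}
Before a job can be run, it must be tested for one unit of time, and only
then is its length known. By how much does this raise the total completion
time over that of a scheduler who knows the lengths? Rozho\v{n} recently
found the exact asymptotic answer: a factor $1.57\ldots$ for deterministic
algorithms and $4/3$ for randomized ones.

We give a short, self-contained proof of his theorem. Our algorithms only
compare job lengths, which reduces their analysis to counting. The additive
error of the randomized bound also drops from $O(n^{7/4})$ to $4n^{4/3}$.
\end{abstract}

\tableofcontents

\section{Introduction}

A mechanic arrives to find a yard full of broken cars. Diagnosing a car takes
an hour and tells her how long its repair will take. She would like the
owners to wait as little as possible on average. When should she interrupt
the diagnoses to repair something?

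She can go wrong in two ways. She can leave a diagnosed car standing while
she examines others. Or she can start a long repair while a short one is
still undiscovered. It seems that to balance these losses she must weigh each
repair time against the hour that a diagnosis takes. In the worst case, this
turns out to be unnecessary. It is enough to know which of two repairs is the
shorter.

\subsection{The theorem and the two algorithms}

In \emph{obligatory testing}, one machine has to finish $n$ jobs. A test of
unit length reveals the length $p_i\ge0$ of job $i$, and the job can be run
at any later time. The cost is the sum of completion times. Dogeas, Erlebach,
and Liang~\cite{DEL} proposed this model, and Rozho\v{n} determined its
competitive ratios.

\begin{theorem}[Rozho\v{n} {\cite[Theorem~1.1]{Roz}}; informal version of
Theorems~\ref{thm:det} and~\ref{thm:rand}]
\label{thm:main}
The optimal asymptotic competitive ratio of obligatory testing is
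$R=1.57\ldots$ for deterministic algorithms, and $4/3$ for randomized
algorithms against an oblivious adversary.
\end{theorem}

We reprove all four bounds, with error terms at least as good as those in the
formal statements~\cite[Theorems~4.2 and~5.5]{Roz}. The upper bounds use two
new algorithms. Call a job \emph{pending} if it has been tested but not run.

\begin{algorithm}[H]
\caption{Deterministic, with $c=R-1$}
\label{alg:det}
\begin{steps}
\item For $k=1,\ldots,n$, do the following \emph{round}. Test job $k$, and
let $f$ be the number of jobs run so far. If
$(f+1)(n-k)\le ck^2/2$, run the shortest pending job.
\item Run the remaining jobs shortest first.
\end{steps}
\end{algorithm}

\begin{algorithm}[H]
\caption{Randomized, for $n\ge2$}
\label{alg:rand}
\begin{steps}
\item Put $s=\lceil n^{2/3}/3\rceil$ and $k=3s-1$. Choose a uniformly random
test order.
\item Test the first $k$ jobs, the \emph{sample}. The $(s+1)$st longest of
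them is the \emph{pivot}. A job is \emph{early} if it is shorter than the
pivot.
\item Run the early jobs of the sample in test order. Then test the other
jobs, running each early one right after its test.
\item Run the remaining jobs shortest first.
\end{steps}
\end{algorithm}

In Algorithm~\ref{alg:det}, the pattern of tests and runs depends on $n$
alone. The input only decides which job fills each slot.
Algorithm~\ref{alg:rand} postpones roughly the longest third of the jobs,
whatever their lengths are.

\subsection{Techniques}

\paragraph{Two losses.}
Any schedule exceeds the optimum by exactly $W+V$. Here $W$ counts how often
a pending job waits through a test, and $V$ is the cost of running longer
jobs before shorter ones. The optimum is itself a testing part plus a
processing part. We charge $W$ to the first and $V$ to the second, so a job
length is never compared with the length of a test.

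\paragraph{Long and short jobs.}
To bound $V$, we may pretend that the $N$ longest jobs have length one and
the others have length zero. A ratio of $1+c$ then permits about $cN^2/2$
pairs in the wrong order, and running one long job too soon creates at most
$n-N$ of them. The condition in Algorithm~\ref{alg:det} is this budget with
$N=k$.

\paragraph{One job at a time.}
In the deterministic hard input, every positive job is one unit longer than
the average of the jobs tested after it. It therefore loses at least one unit
per later job, no matter when it is run. The randomized lower bound is a
similar count in expectation.

\subsection{Related work}

For unit tests, Dogeas et al.~\cite{DEL} placed the deterministic ratio
between $\sqrt2$ and $1.585$, and Liang and Liang~\cite{LL} improved the
lower bound to $3/2$. After Rozho\v{n}'s paper, Buld~\cite{Buld} gave a
simple randomized rule with ratio at most $1.359$ and derived the lower bound
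$4/3$ from the stochastic version of the problem. We know of no proof of the
optimal upper bounds, or of the optimal deterministic lower bound, besides
that in~\cite{Roz}. The table lists what each argument uses.

\begin{center}
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}L{0.17\linewidth}L{0.45\linewidth}L{0.29\linewidth}@{}}
\toprule
bound & in~\cite{Roz} & here\\
\midrule
deterministic upper
 & adaptive logarithmic threshold, reduction to endpoint types, piecewise
   potential, drift and Taylor estimates
 & one count and one integral\\
deterministic lower
 & phase-by-phase quadratic accounting, two successive limits
 & one inequality per job\\
randomized upper
 & learned histogram, cutoff and fallback mode, robust certificate, good and
   bad samples
 & two moments of the rank of the pivot\\
randomized lower
 & martingale concentration, fluid envelope
 & one variance bound\\
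\bottomrule
\end{tabular}
\end{center}

Both hard inputs are Rozho\v{n}'s; our deterministic one is essentially his
harmonic input with one job per group. The plan of sampling first and then
applying a fixed threshold in random order is also his, although we choose
the threshold differently. Accounting by pairs is standard in this
area~\cite{DEL,Roz}, and $V$ is the weighted inversion count used by
Lindermayr and Megow~\cite{LM}. Splitting lengths into layers is in the
spirit of the zero--one principle for sorting
networks~\cite[Section~5.3.4]{Knuth}; it is applied to total completion time
in~\cite{Roz} and in~\cite[Lemma~1]{BMW}. Taking a pivot from a sample goes
back at least to Floyd and Rivest~\cite{FR}, and our formula for its inverse
moment is a finite-population form of Haldane's identity~\cite{Hal}. None of
these works is needed to check the proofs below.

Rozho\v{n}'s paper also proves instance-optimality theorems and treats three
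models in which tests are optional, and part of its machinery serves those
results as well. We do not reprove them, and we do not analyze his
algorithms.

\subsection{Roadmap}

Section~\ref{sec:model} fixes the model and proves two accounting lemmas.
Section~\ref{sec:det} gives the deterministic bounds and
Section~\ref{sec:rand} the randomized ones.

\section{Model and common preliminaries}
\label{sec:model}

\subsection{Model and conventions}

All $n$ jobs are available at time zero, and $n$ is known. The lengths
$p_i\ge0$ are arbitrary reals. The machine performs one test or run at a
time, without preemption. We write $\ALG$ for the total completion time of an
online algorithm, and $\OPT$ for the minimum over all schedules, which must
also test every job. For randomized algorithms, the input is fixed before the
random choices. The \emph{asymptotic ratio} is at most $\rho$ if
$\EE\ALG\le\rho\OPT+o(n^2)$ uniformly over all inputs.

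We regard the run of a job of length zero as an operation that takes no time.
In~\cite{Roz} such a job finishes with its test. Schedules of that kind are
included in our lower bounds, and finishing zero jobs sooner can only reduce
the cost of our algorithms. We may also assume that every job is eventually
run and that the machine never idles. Ties between lengths are broken by job
label, so \emph{shorter} and \emph{longer} refer to one fixed strict order.

\subsection{The two losses}

For an input and a schedule, put
\begin{gather*}
 P=\sum_{i\le j}\min\{p_i,p_j\},
 \qquad
 V=\sum_{i\text{ run before }j}(p_i-p_j)^+,\\
 W=\#\{(i,j): i\text{ is pending while }j\text{ is tested}\},
\end{gather*}
where $x^+=\max\{x,0\}$.

\begin{lemma}[Cost of a schedule]
\label{lem:cost}
We have $\OPT=\binom{n+1}2+P$, and every schedule costs $\OPT+W+V$.
\end{lemma}

\begin{proof}
An operation contributes its length times the number of jobs unfinished when
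it starts. At the $k$th test, these are $n-k+1$ untested jobs and the pending
jobs. So the tests contribute $\binom{n+1}2+W$. The run of job $i$
contributes $p_i$ for $i$ itself, and
$p_i=\min\{p_i,p_j\}+(p_i-p_j)^+$ for each $j$ run later. So the runs
contribute $P+V$. Finally, $W,V\ge0$, and both vanish if the jobs are taken
shortest first with each run directly after its test.
\end{proof}

\subsection{Long and short jobs}

Given $1\le N\le n$, call the $N$ longest jobs \emph{long} and the others
\emph{short}. Let $V_N$ be the number of \emph{inversions}: pairs of a long
job and a short job in which the long one is run first.

\begin{lemma}[Counting suffices]
\label{lem:count}
Let $\gamma\ge0$. Suppose that, on a given input, an algorithm satisfies
\[
 \EE V_N\le\frac{\gamma N^2}2\quad(1\le N\le n),
 \qquad
 \EE W\le\gamma\binom{n+1}2+b.
\]
Then $\EE\ALG\le(1+\gamma)\OPT+b$.
\end{lemma}

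\begin{proof}
Let $p_{(1)}\ge\cdots\ge p_{(n)}$ be the sorted lengths, put $p_{(n+1)}=0$,
and let $\delta_N=p_{(N)}-p_{(N+1)}\ge0$. Then $\min\{p_i,p_j\}$ is the sum
of $\delta_N$ over those $N$ for which both jobs are long. Similarly,
$(p_i-p_j)^+$ is the sum over those $N$ for which $i$ is long and $j$ is
short. Hence
\[
 \EE V=\sum_N\delta_N\,\EE V_N
 \le\gamma\sum_N\delta_N\binom{N+1}2=\gamma P.
\]
Add the bound on $\EE W$ and apply Lemma~\ref{lem:cost}.
\end{proof}

\section{Deterministic algorithms: the ratio
\texorpdfstring{$1.57\ldots$}{1.57...}}
\label{sec:det}

Let $z=4.505\ldots$ be the unique solution of $z-3=\ln z$ with $z>1$, and put
\[
 c=\frac2{z-1},\qquad R=1+c=1.5705\ldots,\qquad \xi=\frac1{\sqrt z}.
\]

\begin{theorem}[Deterministic ratio]
\label{thm:det}
On every input, Algorithm~\ref{alg:det} satisfies
\[
 \ALG\le R\cdot\OPT+n.
\]
Conversely, for every deterministic algorithm and every $n$, some input with
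$n$ jobs and rational lengths gives $\ALG\ge(R-O(1/n))\OPT$.
\end{theorem}

\subsection{Upper bound}

Let $f_k$ be the number of jobs run in the first $k$ rounds, and let
$q_k=k-f_k$ be the number left pending. A round runs at most one job, so both
sequences are nondecreasing. Moreover,
\begin{equation}
 f_k(n-k)\le\frac{ck^2}2\qquad(0\le k\le n).
 \label{eq:budget}
\end{equation}
If round $k$ runs a job, this is the condition checked by the algorithm.
Otherwise it follows from the same inequality for $k-1$. We prove the two
hypotheses of Lemma~\ref{lem:count} in turn.

\begin{claim}[Few inversions]
\label{clm:det-V}
For every $N$, we have $V_N\le cN^2/2$.
\end{claim}

\begin{proof}
A long job run in step~2 is not followed by any short job. So
$V_N\le L(n-N)$, where $L$ is the number of long jobs run in step~1. By
\eqref{eq:budget}, it is enough to show $L\le f_N$.

Suppose $L>0$, and let $k$ be the last round that runs a long job. If
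$k\le N$, then $L\le f_k\le f_N$. Now let $k>N$. The job run in round $k$ was
the shortest pending one, so the $q_k$ jobs left pending are all long. There
are only $N$ long jobs, and hence $L\le N-q_k\le N-q_N=f_N$.
\end{proof}

\begin{claim}[Little waiting]
\label{clm:det-W}
We have $W\le cn^2/2+n$.
\end{claim}

\begin{proof}
For $0\le t<1$, put
\[
 h(t)=t-\frac{ct^2}{2(1-t)},\qquad H(t)=\max_{0\le t'\le t}h(t').
\]
If round $k<n$ runs no job, then $f_k+1>ck^2/(2(n-k))$, that is,
$q_k<1+nh(k/n)$. If it runs a job, then $q_k=q_{k-1}$. Since $H$ is
nondecreasing, induction gives $q_k\le1+nH(k/n)$, and therefore
\[
 W=\sum_{k=0}^{n-1}q_k\le n+n^2\int_0^1H(t)\,dt.
\]
Using $1+c/2=cz/2$, we find $h'(t)=\frac c2\bigl(z-(1-t)^{-2}\bigr)$. Thus
$h$ increases from $h(0)=0$ until $t=1-\xi$ and decreases afterwards, so
$H(t)$ is the integral of $h'$ over $[0,\min\{t,1-\xi\}]$. It follows that
\[
 \int_0^1H(t)\,dt
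 =\int_0^{1-\xi}(1-t)h'(t)\,dt
 =\frac c2\int_\xi^1\Bigl(zx-\frac1x\Bigr)dx
 =\frac c4(z-1-\ln z)=\frac c2.\qedhere
\]
\end{proof}

\subsection{Lower bound}

Put $m=\lceil\xi n\rceil$. Let $\mu_x=0$ for $0\le x\le m$, and let
$\mu_x=\frac1{m+1}+\cdots+\frac1x$ for $x>m$. Define the lengths
\[
 a_1=\cdots=a_m=0,\qquad a_{x+1}=1+\mu_x\quad(m\le x<n).
\]
For $x\ge m$ we have $x\mu_x+a_{x+1}=(x+1)\mu_{x+1}$. By induction,
$a_1+\cdots+a_x=x\mu_x$ for all $x\le n$.

The adversary answers the tests with $a_n,a_{n-1},\ldots,a_1$, in this order.
Against a deterministic algorithm, these answers determine a fixed input on
which the algorithm behaves in the same way.

\begin{claim}[Every positive job loses]
\label{clm:det-lower}
On this input, $W+V\ge\sum_{x=m}^{n-1}x$.
\end{claim}

\begin{proof}
Fix $m\le x<n$, and let $i$ be the job that receives the answer $a_{x+1}$.
Exactly $x$ jobs are tested after it. Suppose $y$ of them are still untested
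when $i$ is run. Then $i$ is pending during $x-y$ tests. It is also run
before those $y$ jobs, whose lengths are $a_1,\ldots,a_y$. The pairs $(i,j)$
therefore contribute at least
\[
 (x-y)+\sum_{r=1}^y(a_{x+1}-a_r)=(x-y)+y(1+\mu_x-\mu_y)\ge x
\]
to $W+V$. Different jobs $i$ account for different pairs.
\end{proof}

It remains to put the three claims together.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
The upper bound follows from Claims~\ref{clm:det-V} and~\ref{clm:det-W} and
Lemma~\ref{lem:count}, with $\gamma=c$ and $b=n$.

On the hard input, Lemma~\ref{lem:cost} and Claim~\ref{clm:det-lower} give
\[
 \ALG-\OPT\ge\frac{1-\xi^2}2\,n^2-O(n)=\frac{z-1}{2z}\,n^2-O(n).
\]
The optimum finishes its $x$th job at time $x(1+\mu_x)$, and
$\mu_x\le\ln(x/(\xi n))$ for $x>m$. So, up to an additive $O(1/n)$,
\[
 \frac{\OPT}{n^2}
 \le\frac12+\int_\xi^1t\ln\frac t\xi\,dt
 =\frac14\Bigl(1+\ln z+\frac1z\Bigr)
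 =\frac{(z-1)^2}{4z}.
\]
Dividing the two estimates gives $\ALG/\OPT\ge1+2/(z-1)-O(1/n)$.
\end{proof}

\section{Randomized algorithms: the ratio \texorpdfstring{$4/3$}{4/3}}
\label{sec:rand}

\begin{theorem}[Randomized ratio]
\label{thm:rand}
On every input, Algorithm~\ref{alg:rand} satisfies
\[
 \EE\ALG\le\frac43\OPT+4n^{4/3}.
\]
Conversely, for every randomized algorithm and every even $n$, some input
with $n/2$ jobs of length zero and $n/2$ jobs of length two gives
\[
 \EE\ALG\ge n^2-n^{3/2},\qquad \OPT=\frac34n^2+n.
\]
\end{theorem}

\subsection{Upper bound}

A single job is simply tested and run, so let $n\ge2$. The sample exists,
since $k=2$ for $n\le5$ and $k<n^{2/3}+2\le n$ for $n\ge6$. For
$k\le t\le n$, let $D_t$ count the jobs longer than the pivot among the first
$t$ tested. Write $D=D_n$, so that $D\ge s\ge1$, and put
\[
 \alpha=\frac{s+1}{k+1}=\frac13+\frac1{3s}.
\]

\begin{claim}[Rank of the pivot]
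\label{clm:pivot}
We have $\EE[D_t+1]=\alpha(t+1)$ and $\EE[n/D]=k/s$.
\end{claim}

\begin{proof}
Consider a position after the sample in the test order. Its job is longer
than the pivot exactly when it is one of the $s+1$ longest among itself and
the $k$ sampled jobs. This has probability $\alpha$. Hence
$\EE[D_t+1]=s+1+\alpha(t-k)=\alpha(t+1)$.

Next, $D=d$ means that the sample contains the $(d+1)$st longest job and
exactly $s$ longer ones. Thus
$\Prob(D=d)=\binom ds\binom{n-1-d}{k-1-s}/\binom nk$. Since
$\frac1d\binom ds=\frac1s\binom{d-1}{s-1}$,
\[
 \EE\frac1D
 =\frac1{s\binom nk}\sum_{d=s}^{n-1}\binom{d-1}{s-1}\binom{n-1-d}{k-1-s}
 =\frac{\binom{n-1}{k-1}}{s\binom nk}=\frac k{sn}.
\]
The sum was evaluated by classifying the $(k-1)$-subsets of
$\{1,\ldots,n-1\}$ by their $s$th smallest element $d$.
\end{proof}

\begin{claim}[Few inversions]
\label{clm:rand-V}
For every $N$, we have $\EE V_N\le N^2/6$.
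\end{claim}

\begin{proof}
A job that is not early is run after all shorter jobs, so every inversion
consists of two early jobs. Early jobs are run in test order. Condition on
$D$, which identifies the pivot. Exchanging two early jobs in the test order
does not change the pivot, so each is tested first with probability $1/2$.
At most $(N-D)^+$ early jobs are long, and therefore
\[
 \EE[V_N\mid D]\le\frac{(n-N)(N-D)^+}2
 \le\frac{N^2(n-D)^2}{8nD}
 =\frac{N^2}8\Bigl(\frac nD+\frac Dn-2\Bigr).
\]
The second inequality is $4xy\le(x+y)^2$ with $x=D(n-N)$ and $y=n(N-D)$.
Claim~\ref{clm:pivot} gives $\EE[n/D]=3-1/s$ and
$\EE D=\alpha(n+1)-1\le\alpha n$. The last bracket thus has expectation at
most $3-\frac1s+\frac13+\frac1{3s}-2<\frac43$.
\end{proof}

\begin{claim}[Little waiting]
\label{clm:rand-W}
We have $\EE W\le\frac13\binom{n+1}2+4n^{4/3}$.
\end{claim}

\begin{proof}
During test $t+1$, the number of pending jobs is $t$ if $t<k$, and $D_t+1$
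otherwise. By Claim~\ref{clm:pivot},
\[
 \EE W\le\binom k2+\alpha\binom{n+1}2
 \le\frac13\binom{n+1}2+\binom k2+\frac{n^2}{3s}.
\]
Now $k<n^{2/3}+2$ gives $\binom k2\le3n^{4/3}$, and $3s\ge n^{2/3}$ gives
$n^2/(3s)\le n^{4/3}$.
\end{proof}

\subsection{Lower bound}

Let $n$ be even. Give length two to a uniformly random half of the jobs and
length zero to the rest.

\begin{claim}[Waiting and running lose equally]
\label{clm:rand-lower}
On this random input, every deterministic algorithm has
$\EE[W+V]\ge n(n-1)/4-n^{3/2}$.
\end{claim}

\begin{proof}
Whichever job is tested next, its length is a uniform draw from the lengths
not yet seen. So the answers $X_1,\ldots,X_n$ are a uniformly random
arrangement of the $n$ lengths.

Consider the moment just before test $t+1$, where $0\le t<n$. Let $T$ be the
number of twos seen, let $F\le n/2$ of them have been run, and let $\bar X$
be the average of $X_{t+1},\ldots,X_n$. All three are determined by the
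history. Pair each of these $T$ jobs with the job about to be tested. A
pending one adds $1$ to $W$, and a finished one adds $2-X_{t+1}$ to $V$. The
total is $T+F(1-X_{t+1})$. Its expectation given the history is
\[
 T+F(1-\bar X)\ge T-\frac n2\,|1-\bar X|.
\]
We have $\EE T=t/2$. The variables $1-X_j\in\{-1,1\}$ satisfy
$\EE[(1-X_i)(1-X_j)]=-1/(n-1)<0$ for $i\ne j$. Hence
$\EE(1-\bar X)^2\le1/(n-t)$, and so $\EE|1-\bar X|\le1/\sqrt{n-t}$. Summing
over $t$ yields
\[
 \EE[W+V]\ge\sum_{t=0}^{n-1}\Bigl(\frac t2-\frac n{2\sqrt{n-t}}\Bigr)
 \ge\frac{n(n-1)}4-n^{3/2}.\qedhere
\]
\end{proof}

Both halves of the theorem now follow.

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
For the upper bound, apply Lemma~\ref{lem:count} with $\gamma=1/3$ and
$b=4n^{4/3}$, using Claims~\ref{clm:rand-V} and~\ref{clm:rand-W}.

On every zero--two input above, Lemma~\ref{lem:cost} gives
$\OPT=\binom{n+1}2+2\binom{n/2+1}2=\frac34n^2+n$. Fix the random choices of
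an algorithm. By Lemma~\ref{lem:cost} and Claim~\ref{clm:rand-lower}, its
average cost over these inputs is at least $n^2-n^{3/2}$. This remains true
after averaging over the random choices, so one of the finitely many inputs
has expected cost at least $n^2-n^{3/2}$.
\end{proof}

Since $\OPT\ge n^2/2$ on every input, the error terms in
Theorems~\ref{thm:det} and~\ref{thm:rand} do not affect the asymptotic
ratios. This proves Theorem~\ref{thm:main}.

\end{document}
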